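\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm} \hfill \vbox{\hrule height 3pt depth 2 pt width 2mm}
\bigskip}

\def\SG{{\mathfrak S}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\Lie{{\rm Lie}}
\def\des{{\rm des}}
\def\ca{{\bf ca}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\eps{\underline{\varepsilon}}

\title[Telescoping sums and the Catalan idempotents]
{Telescoping sums, alternating trees,\\ and the Catalan Lie idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Foissy, Menous,
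Novelli and Thibon expanding the Catalan Lie idempotents on the PBW basis.
The theorem is the image, under a linear form, of an identity between rational
functions which comes down to a telescoping sum. The same argument yields the
multiparameter refinement due to Menous, Novelli and Thibon.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\SG_n$ acts on words of length $n$ by permuting places.
The elements of its group algebra which thereby project onto the Lie
polynomials of degree $n$ are called \emph{Lie idempotents} \cite{Re}.

The classical examples are due to Dynkin \cite{Dyn}, Solomon \cite{So1} and
Klyachko \cite{Kl}. In each of them, the coefficient of a permutation can be
read from its descents. They lie therefore in the \emph{descent algebra}
\cite{Sol}, and can be studied by means of noncommutative symmetric functions
\cite{NCSF1}.

In 2013, Menous, Novelli and Thibon \cite{MNT} extracted from resurgence theory
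a further family $D^n_{a,b}$, the \emph{Catalan idempotents}, whose coefficients
are products of Narayana polynomials. Foissy, Menous, Novelli and Thibon
\cite{FMNT} then discovered that on the Poincar\'e-Birkhoff-Witt (PBW) basis of
the Lie module, every coefficient of $D^n_{a,b}$ is a single monomial, which
counts the left and right edges of a binary tree.

We know of three proofs of this fact. The first one \cite{FMNT} solves a
recurrence for the coefficient of a permutation. It matches the cuts of each
monotone run, in three cases, with the terms of the Narayana recurrence, sums
over the runs by a parity argument, and treats the remaining permutations by
reversal. The second one, also in \cite{FMNT}, starts from Chapoton's expansion
in terms of flows on rooted trees \cite{Cha}, and goes through a preLie algebra
and the Tamari order. The third one \cite{MNT2} rests on a Birkhoff
factorization in the dual of the noncommutative Connes-Kreimer algebra and on a
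description of Tamari intervals. It also refines $D^n_{a,b}$ into a family with
$n$ parameters.

In the sequel, we first replace all the weights by rational functions. The
analogue of the theorem is then a telescoping sum, the same for all permutations
(Proposition~\ref{prop:main}). To get back the weights, we expand these
functions as series and throw away the monomials having a positive exponent.
The Narayana polynomials come out directly as enumerators of binary trees, and
no cancellation is left to be analyzed. The proof uses no Hopf algebra and no
order on trees, and it does not assume that $D^n_{a,b}$ is a Lie element.

Several ingredients have been met elsewhere. Splitting a bracketing at its root
is also the first step of \cite{FMNT}. The rational functions which we attach to
words are the Parke-Taylor factors, well known to be the coefficients of a Lie
element (see, {\it e.g.}, \cite{FM}). Their expansion for a monotone word is the
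algebraic form of the triangulation of a root polytope by noncrossing
alternating trees, due to Gelfand, Graev and Postnikov \cite{GGP}, and the
rewriting of general products as sums of alternating ones has been studied by
M\'esz\'aros \cite{Mes}. The device of expanding such products as Laurent series
and sorting the exponents by sign is Grinberg's \cite{Gr}. Finally, the weights
in our linear form are the coefficients of the series
$\frac{a}{z}+\frac{b}{1-z}$ used in \cite{MNT2}. Our contribution is to combine
these ideas into a direct proof.

\section{Background}

\subsection{Words and descents}

For a nonempty subset $I$ of $[n]=\{1,\ldots,n\}$, let $\SG(I)$ be the set of
words containing each letter of $I$ once, and no other letter. We identify
$\SG_n$ with $\SG([n])$. Words are multiplied by concatenation, and
$[P,Q]=PQ-QP$. Throughout, $n\ge 2$, and $a,b$ are commuting indeterminates.

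The \emph{sign sequence} $\eps(\sigma)$ of $\sigma\in\SG_n$ has $n-1$ terms, the
$k$th one being $+$ if $\sigma_k<\sigma_{k+1}$, and $-$ otherwise. In the latter
case $k$ is a \emph{descent}, and $\des(\sigma)$ is the number of descents. The
descent algebra is spanned by the \emph{signed ribbons}
\begin{equation}
R_{\eps\bullet}=\sum_{\eps(\sigma)=\eps}(-1)^{\des(\sigma)}\,\sigma .
\end{equation}

\subsection{The Catalan family}

The Narayana polynomials $\ca_m=\ca_m(a,b)$ are defined by
\begin{equation}\label{eq:ca}
\sum_{m\ge1}\ca_m\,y^m
=\frac{1-(a+b)y-\sqrt{1-2(a+b)y+(b-a)^2y^2}}{2aby}.
\end{equation}
This is the unique power series $F$ such that $F=y(1+aF)(1+bF)$, which is the
equation for nonempty binary trees. Thus, if $l(t)$ and $r(t)$ are the numbers
of left and right edges of a binary tree $t$,
\begin{equation}\label{eq:nara}
\ca_m=\sum_{t\ \text{with $m$ nodes}}a^{r(t)}b^{l(t)}.
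\end{equation}

Write a sequence of $n-1$ signs as a product of maximal constant blocks,
$\eps=(\eta_1)^{n_1}\cdots(\eta_s)^{n_s}$. Let $p(\eps)$ and $q(\eps)$ be the
numbers of signs $+$ and $-$ among $\eta_1,\ldots,\eta_{s-1}$. The Catalan
element of \cite{MNT} is
\begin{equation}\label{eq:D}
D^n_{a,b}=\sum_{\eps}a^{p(\eps)}b^{q(\eps)}\,
\ca_{n_1}\cdots\ca_{n_s}\,R_{\eps\bullet}.
\end{equation}
It is shown there to be a scalar multiple of a Lie idempotent. We shall only use
its definition.

\subsection{The PBW basis}

Let $T$ be a complete binary tree whose leaves are labelled bijectively by $I$.
For an internal node $v$, denote by $\min v$ and $\max v$ the least and the
greatest label below $v$. The tree is \emph{admissible} if, for every $v$, the
label $\min v$ is in the left subtree of $v$ and $\max v$ is in its right
subtree. Let $\B(I)$ be the set of admissible trees, and $\B_n=\B([n])$.

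Reading each internal node as a bracket turns $T$ into a linear combination of
words of $\SG(I)$, still denoted by $T$. The elements of $\B_n$ form the
\emph{PBW basis} of the space $\Lie(n)$ of multilinear Lie polynomials
\cite{ST,BS} (their linear independence will not be needed). We write $t$ for
the binary tree formed by the internal nodes of $T$.

Here is the result to be proved.

\begin{theorem}[\cite{FMNT}]\label{th:main}
For all $n\ge2$,
\begin{equation}
D^n_{a,b}=\sum_{T\in\B_n}a^{r(t)}b^{l(t)}\,T .
\end{equation}
\end{theorem}

For example,
\begin{equation}
\begin{split}
D^3_{a,b}&=(a+b)(123+321)-a\,(132+231)-b\,(213+312)\\
&=a\,[1,[2,3]]+b\,[[1,2],3].
\end{split}
\end{equation}

\section{A Lie element with rational coefficients}

\subsection{A telescoping sum}

Let $z_1,\ldots,z_n$ be commuting variables, and set $x_{ij}=1/(z_j-z_i)$ for
$i\ne j$. To a word $w=w_1\cdots w_m\in\SG(I)$ and to a tree $T\in\B(I)$, we
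attach the products
\begin{equation}
x_w=\prod_{k=1}^{m-1}x_{w_kw_{k+1}},
\qquad
x_T=\prod_{v\ \text{internal}}x_{\min v,\,\max v}.
\end{equation}

\begin{proposition}\label{prop:main}
For every nonempty $I\subseteq[n]$,
\begin{equation}\label{eq:main}
\sum_{T\in\B(I)}x_T\,T=\sum_{w\in\SG(I)}x_w\,w .
\end{equation}
\end{proposition}

\Proof
Call $X_I$ the left-hand side, and argue by induction on $m=|I|$, the case $m=1$
being trivial. Let $i=\min I$ and $j=\max I$. Splitting the trees at the root
gives
\begin{equation}
(z_j-z_i)\,X_I=\sum_{I=J\sqcup K,\ i\in J,\ j\in K}(X_JX_K-X_KX_J).
\end{equation}
By induction, the coefficient of a word $w$ on the right is
\begin{equation}\label{eq:cuts}
\sum_{w=uv,\ i\in u}x_ux_v\ -\sum_{w=uv,\ j\in u}x_ux_v ,
\end{equation}
where $u$ and $v$ are nonempty (the factorizations in which $u$ contains both
$i$ and $j$ have been added and subtracted). If $u$ has length $k$, then
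$x_ux_v=(z_{w_{k+1}}-z_{w_k})\,x_w$. Both sums therefore telescope, and
\eqref{eq:cuts} equals
\begin{equation}
(z_{w_m}-z_i)\,x_w-(z_{w_m}-z_j)\,x_w=(z_j-z_i)\,x_w ,
\end{equation}
as required.
\qed

\subsection{Monotone words}

Let $\B^{\uparrow}(I)\subseteq\B(I)$ be the set of trees whose labels increase
from left to right. It contains exactly one tree of each shape.

\begin{corollary}\label{cor:mono}
If $u\in\SG(I)$ is increasing or decreasing, then
\begin{equation}
x_u=(-1)^{\des(u)}\sum_{T\in\B^{\uparrow}(I)}x_T .
\end{equation}
\end{corollary}

\Proof
Reversing $u$ changes the sign of each factor of $x_u$, so we may assume that
$u$ is increasing. In an admissible tree $T=T'T''-T''T'$, no word of $T''T'$
begins with the least letter. By induction, the coefficient of $u$ in $T$ is
thus $1$ if the leaves of $T$ spell $u$, and $0$ otherwise. Now take the
coefficient of $u$ in \eqref{eq:main}.
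\qed

For example, $x_{123}=x_{12}x_{23}=x_{12}x_{13}+x_{13}x_{23}$.

\section{From rational functions to the Catalan idempotents}

\subsection{A linear form}

Let $\A$ be the ring of finite sums of terms $MP$, where $M$ is a Laurent
monomial in the $z_i$, and $P$ is a power series in
$z_1/z_2,\ldots,z_{n-1}/z_n$ with integer coefficients. The differences
$z_j-z_i$ are invertible in $\A$, with
\begin{equation}\label{eq:geom}
x_{ij}=-x_{ji}=\frac1{z_j}+\frac{z_i}{z_j^2}+\frac{z_i^2}{z_j^3}+\cdots
\qquad(i<j),
\end{equation}
so that \eqref{eq:main} can be read with coefficients in $\A$.

Define a linear form $\varphi:\A\to\ZZ[a,b]$, monomial by monomial, by
\begin{equation}
\varphi(z_1^{e_1}\cdots z_n^{e_n})=
\begin{cases}
0&\text{if some $e_i$ is positive,}\\
a^{\#\{i\,:\,e_i=0\}}\;b^{\#\{i\,:\,e_i<0\}}&\text{otherwise.}
\end{cases}
\end{equation}
Only finite sums arise: an element of $\A$ involves finitely many total degrees,
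and in each degree there are finitely many monomials without positive exponent.

In a factor $x_{ij}$ with $i<j$, call $i$ the \emph{source} and $j$ the
\emph{sink}. A product of such factors is \emph{alternating} if no letter is
both a source and a sink.

\begin{lemma}\label{lem:alt}
The only monomial without positive exponent in an alternating product
$\prod x_{ij}$ is $\prod z_j^{-1}$, and its coefficient is $1$. Hence, if the
product has $k$ distinct sinks, its image under $\varphi$ is $a^{n-k}b^k$.
\end{lemma}

\Proof
Choosing any term but the first in one of the series \eqref{eq:geom} brings in a
positive power of $z_i$. No other factor can remove it, since $i$ is not a sink.
\qed

\subsection{Proof of Theorem \ref{th:main}}

We apply $\varphi$ to the coefficients of both sides of \eqref{eq:main}, with
$I=[n]$.

\medskip
\noindent{\it Trees.}
Let $T$ be any admissible tree with $m\ge1$ internal nodes. Call a leaf
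\emph{left} or \emph{right} according as it is a left or a right child. By
admissibility, $\min v$ and $\max v$ label the leftmost and the rightmost leaf
below $v$. Hence $x_T$ is alternating, its sources being the left leaves and its
sinks the right leaves. Among the $m$ left children, $l(t)$ are internal, and
among the $m$ right children, $r(t)$ are internal. As $l(t)+r(t)=m-1$,
\begin{equation}\label{eq:count}
\text{$x_T$ has $r(t)+1$ sources and $l(t)+1$ sinks.}
\end{equation}
For $T\in\B_n$, Lemma~\ref{lem:alt} therefore gives
\begin{equation}\label{eq:phiT}
\varphi(x_T)=ab\cdot a^{r(t)}b^{l(t)}.
\end{equation}

\medskip
\noindent{\it Permutations.}
Let $\sigma\in\SG_n$ have sign sequence
$\eps=(\eta_1)^{n_1}\cdots(\eta_s)^{n_s}$, and let $u_1,\ldots,u_s$ be its
maximal monotone factors. The factor $u_k$ has a set $I_k$ of $n_k+1$ letters.
It shares one letter with $u_{k+1}$, which is a peak of $\sigma$ if $\eta_k=+$,
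and a valley if $\eta_k=-$. There are thus $p=p(\eps)$ peaks and $q=q(\eps)$
valleys, with $p+q=s-1$. Since $x_\sigma=x_{u_1}\cdots x_{u_s}$,
Corollary~\ref{cor:mono} yields
\begin{equation}\label{eq:runs}
x_\sigma=(-1)^{\des(\sigma)}
\sum_{T_1\in\B^{\uparrow}(I_1)}\cdots\sum_{T_s\in\B^{\uparrow}(I_s)}
x_{T_1}\cdots x_{T_s}.
\end{equation}
A peak is the greatest letter of the two trees containing it, hence a sink in
both. Likewise, a valley is a source in both of its trees, and any other letter
belongs to just one tree. So each product $x_{T_1}\cdots x_{T_s}$ is
alternating. By \eqref{eq:count}, its $n$ letters consist of
\begin{equation}
\begin{split}
\sum_k\bigl(r(t_k)+1\bigr)-q&=1+p+\sum_k r(t_k)\quad\text{sources, and}\\
\sum_k\bigl(l(t_k)+1\bigr)-p&=1+q+\sum_k l(t_k)\quad\text{sinks.}
\end{split}
\end{equation}
In \eqref{eq:runs}, each $t_k$ runs over all binary trees with $n_k$ nodes, so
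that Lemma~\ref{lem:alt} and \eqref{eq:nara} give
\begin{equation}\label{eq:phisigma}
\varphi(x_\sigma)=ab\cdot(-1)^{\des(\sigma)}\,a^pb^q\,\ca_{n_1}\cdots\ca_{n_s}.
\end{equation}

\medskip
By \eqref{eq:phiT}, \eqref{eq:phisigma} and \eqref{eq:D}, the image of
\eqref{eq:main} under $\varphi$ is
\begin{equation}
ab\sum_{T\in\B_n}a^{r(t)}b^{l(t)}\,T=ab\,D^n_{a,b},
\end{equation}
and it remains to cancel $ab$ in $\ZZ[a,b]$.
\qed

For example, $\sigma=1243$ has the monotone factors $124$ and $43$, so that
\begin{equation}
x_{1243}=-x_{12}x_{14}x_{34}-x_{14}x_{24}x_{34}.
\end{equation}
The sets of sinks are $\{2,4\}$ and $\{4\}$. Hence
$\varphi(x_{1243})=-a^2b^2-a^3b$, and the coefficient of $1243$ in $D^4_{a,b}$
is $-a(a+b)$.

\begin{note}{\rm
The theorem holds over $\ZZ[a,b]$, hence for all values of the parameters. We
have reproved along the way that $D^n_{a,b}$ is a Lie element, and that the sum
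of the PBW basis (the case $a=b=1$) lies in the descent algebra.
}
\end{note}

\section{Appendix: the multiparameter family}

The refinement of \cite[Sec.~4]{MNT2} is obtained by changing the linear form.
This is not needed for Theorem~\ref{th:main}.

Let $a_0,a_1,\ldots$ be commuting indeterminates, and set
$a_\mu=a_{\mu_1}\cdots a_{\mu_n}$ for $\mu\in\NN^n$. Let $\eps(\mu)$ be the
sequence of $n-1$ signs whose $k$th term is $+$ exactly when
$\mu_1+\cdots+\mu_k<k$. For $T\in\B_n$, let $\mu_j(T)$ be the number of internal
nodes $v$ such that $\max v=j$, that is, the length of the right branch ending
at the leaf $j$.

\begin{proposition}[cf. \cite{MNT2}]
For all $n\ge2$,
\begin{equation}
\sum_{T\in\B_n}a_{\mu(T)}\,T
=\sum_{\mu\in\NN^n,\ \mu_1+\cdots+\mu_n=n-1}a_\mu\,R_{\eps(\mu)\bullet}.
\end{equation}
In particular, the sum of the PBW elements with a prescribed multiset of lengths
of right branches belongs to the descent algebra.
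\end{proposition}

\Proof
Apply to \eqref{eq:main} the linear form which sends
$z_1^{-\mu_1}\cdots z_n^{-\mu_n}$ to $a_\mu$ if $\mu\in\NN^n$, and to $0$
otherwise. By Lemma~\ref{lem:alt}, it sends $x_T$ to $a_{\mu(T)}$. On the other
side, \eqref{eq:geom} gives
\begin{equation}
x_\sigma=(-1)^{\des(\sigma)}\sum_{e_1,\ldots,e_{n-1}}\ \prod_{k=1}^{n-1}
z_{\sigma_k}^{e_k}\,z_{\sigma_{k+1}}^{-e_k-1},
\end{equation}
where $e_k$ runs over the negative integers if $k$ is a descent, and over the
nonnegative integers otherwise. The general term is
$z_{\sigma_1}^{-\mu_1}\cdots z_{\sigma_n}^{-\mu_n}$, where $\mu$ has sum $n-1$
and $\mu_1+\cdots+\mu_k=k-1-e_k$ for $k<n$. The conditions on the $e_k$ thus say
that $\eps(\mu)=\eps(\sigma)$, and each such $\mu$ occurs once.
\qed

\end{document}
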